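\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\eps}{\epsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\PP}{\mathbf{P}}
\newcommand{\dee}{\mathrm{d}}
\newcommand{\va}{\mathbf{a}}
\newcommand{\vb}{\mathbf{b}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\brak}[1]{\langle #1\rangle}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\ad}{ad}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A short proof of non-uniqueness of stationary measures\\
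for degenerately forced Lorenz 96}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Bedrossian, Blumenthal and Punshon-Smith that the weakly damped Lorenz 96 system, forced on every third mode, has exactly two ergodic stationary measures. Transverse instability comes from counting the zeros of an entire function of one Gaussian coordinate of the noise. The Lyapunov function is explicit, and the Lie brackets are computed by hand.

The original statement asserts exponential convergence to the second measure from every point outside the forced subspace. This fails on an invariant subspace with one more dimension. We prove it at every other point, and we prove the remaining assertions as stated.
\end{abstract}

\setcounter{tocdepth}{1}
{\small\tableofcontents}

\section{Introduction}\label{sec:intro}

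The aim of this paper is to give a short proof of the main theorem of Bedrossian, Blumenthal and Punshon-Smith \cite[Theorem 1.1]{BBPS25}, in which the instability of an almost surely invariant subspace produces a second stationary measure. One clause of that theorem needs a correction, explained in Remark \ref{rmk:correction}.

The stochastic Lorenz-96 (L96) system \cite{Lorenz} is the equation
\begin{equation}\label{eq:L96}
\dee u^j_t=(u^{j+1}_t-u^{j-2}_t)u^{j-1}_t\,\dee t-\eps u^j_t\,\dee t+\sqrt\eps\,\sigma_j\,\dee W^j_t,
\qquad j\in\Z_N=\Z/N\Z,
\end{equation}
on $H=\R^{\Z_N}$, where $\eps>0$ and the $W^j$ are independent Brownian motions. We assume throughout that
\begin{equation}\label{eq:forcing}
N=3K,\qquad K\ge3,\qquad \sigma_j\ne0\ \text{ if and only if }\ j\in I:=3\Z/N\Z .
\end{equation}
Let $\{e_j\}$ be the standard basis of $H$. The subspace $H_I=\operatorname{span}\{e_j:j\in I\}$ is invariant. On it \eqref{eq:L96} is an Ornstein--Uhlenbeck (OU) process, whose Gaussian stationary law $\mu_I$ does not depend on $\eps$. The nonlinearity in fact vanishes on the larger subspace
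\[
H_*=H_I\oplus\R w_*,\qquad w_*=K^{-1/2}\sum_{k\in\Z_K}e_{3k+2},
\]
which is therefore invariant too.

\begin{theorem}\label{thm:main}
Assume \eqref{eq:forcing}. There is $\eps_C>0$ such that the following hold for $0<\eps<\eps_C$.
\begin{itemize}
\item[(a)] There are exactly two ergodic stationary measures, $\mu_I$ and $\mu$. The measure $\mu$ is equivalent to Lebesgue measure on $H$, and it has a density that is smooth on $H\setminus H_I$.
\item[(b)] There are $\gamma>0$ and $\mathcal V:H\setminus H_*\to[1,\infty)$ such that, for all bounded measurable $\varphi:H\to\R$, all $u_0\in H\setminus H_*$ and all $t\ge0$,
\begin{equation}\label{eq:mixing}
\Big|\E_{u_0}\varphi(u_t)-\int\varphi\,\dee\mu\Big|\le\mathcal V(u_0)e^{-\gamma t}\|\varphi\|_\infty .
\end{equation}
One can take $\mathcal V(u)=C\dist(u,H_*)^{-p}e^{p|u|^2}$ for some $C,p>0$.
\item[(c)] If $u_0\in H_*$, then the law of $u_t$ converges weakly to $\mu_I$.
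\end{itemize}
\end{theorem}

\begin{remark}\label{rmk:correction}
The statement in \cite{BBPS25} consists of (a), and of (b) with $H_I$ in place of $H_*$. That version of (b) is false. For $u_0\in H_*\setminus H_I$ and $\varphi=\min\{1,\dist(\cdot,H_*)\}$, the left side of \eqref{eq:mixing} is a positive constant. The discrepancy comes from \cite[Proposition 4.3]{BBPS25}, which asserts that the matrices $M_k$ of Section \ref{sec:hypo} generate $\mathfrak{sl}(H_I^\perp)$, although all of them annihilate $w_*$. Theorem \ref{thm:main} gives \eqref{eq:mixing} at every point where it is true, and leaves the other assertions unchanged.
\end{remark}

\subsection*{The instability mechanism behind Theorem \ref{thm:main}}

The unforced modes solve a linear equation whose coefficients are the forced modes. On $H_*$ these coefficients move on the time scale $1/\eps$, so during a window of length $T=\eps^{-1/2}$ they stay close to one value $y$. The \emph{norm} of the solution operator then grows like $e^{\alpha(y)T}$, where $\alpha(y)$ is the largest real part of an eigenvalue of the frozen equation. The average of $\alpha$ is positive.

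The difficulty is that a given vector need not grow like the norm. We deal with this during the first unit of time in the window. At the end of that unit, the component of the vector in the direction about to be expanded is an entire function of one Gaussian coordinate of the noise. This function has a bounded number of zeros near the origin, so with high probability its modulus exceeds a fixed power of $\eps$. The resulting loss of $O(\log(1/\eps))$ in the exponent is negligible compared with $T$.

\subsection*{Plan of the paper}

Section \ref{sec:abstract} contains two abstract tools. Section \ref{sec:outline} reduces Theorem \ref{thm:main} to four propositions, which are proved in Sections \ref{sec:hypo}--\ref{sec:smooth}. The main new step is Lemma \ref{lem:smallball}.

\subsection*{Discussion}

Beyond textbook analysis and It\^o calculus, the proof uses the theorems of Chow, H\"ormander and Harris. It needs no ergodic theory of the projective process and no multiplicative ergodic theorem. Section \ref{sec:smooth} also uses the fact that H\"ormander's estimate is uniform over compact families of operators. That section serves only to prove smoothness of the density across $H_*\setminus H_I$, where the bracket condition fails.

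\subsection*{Relation to earlier work}

The argument of \cite{BBPS25} rests on a computer-assisted bracket computation. It bounds the transverse Lyapunov exponent by the Fisher information identity and the $\eps$-uniform hypoelliptic estimates of \cite{BBPS22}. It then builds a Lyapunov function from an eigenfunction of a Feynman--Kac semigroup, in the tradition of \cite{BS}, and this requires spectral perturbation theory and weighted gradient bounds. None of these steps is used here. A similar transition for the Lorenz 63 system was found earlier by Coti Zelati and Hairer \cite{CZH}.

The closest work is that of Hairer and Stacy \cite{HS}, who have already simplified the instability argument. Under an irreducibility condition, they show that the exponent of a linear equation driven by a slow OU process converges to the average of $\alpha$. They apply this to L96 and deduce non-uniqueness from the theory of stochastic persistence. The limiting rate $\int\alpha\,\dee\mu_I$ in Section \ref{sec:growth} is thus theirs. Their proof moves mass onto the unstable modes by a Wiener chaos expansion and hypercontractivity, shows that the mass stays there for a long time, and identifies the limits of the stationary measures of the projective process. Lemmas \ref{lem:smallball} and \ref{lem:frozen} replace those steps. Their hypothesis is weaker than our bracket condition, which we need anyway for uniqueness and regularity. It too can hold for L96 only after $w_*$ is factored out, and we claim no priority for noticing this vector.

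Several ideas below are classical. Comparing the growth of a vector with that of the norm goes back to Furstenberg \cite{Fur}. Bounding a holomorphic function from below by the distances to its zeros is the first step of Cartan's estimate \cite{Levin}. Lemma \ref{lem:frozen} is Lyapunov's instability argument by quadratic forms. The passage from an averaged logarithmic drift to a drift for a small power, in Lemma \ref{lem:power}, comes from persistence theory \cite{Benaim,HN}.

\section{Abstract results}\label{sec:abstract}

The first tool turns a negative mean into a contracting exponential moment.

\begin{lemma}\label{lem:power}
Let $Z$ be a metric space and $Z_0\subset Z$ a compact set. Let $D(z)$, $z\in Z$, be real random variables, almost surely continuous in $z$, with $\sup_z\E e^{p_0D(z)}<\infty$ for some $p_0>0$. Suppose that $\E D(z)<0$ for all $z\in Z_0$. Then there are $p\in(0,p_0)$, $\vartheta<1$ and $\delta>0$ such that $\E e^{pD(z)}\le\vartheta$ whenever $\dist(z,Z_0)\le\delta$.
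\end{lemma}

\begin{proof}
For $0<p<p_0$ the function $F_p(z)=\E e^{pD(z)}$ is continuous, by uniform integrability. By Jensen's inequality the open sets $\{F_p<1\}$ increase as $p\downarrow0$. They cover $Z_0$, because $(F_p(z)-1)/p\downarrow\E D(z)$ by monotone convergence. Hence one of them contains $Z_0$. For this $p$, choose $\vartheta$ with $\max_{Z_0}F_p<\vartheta<1$. The open set $\{F_p<\vartheta\}$ contains a $\delta$-neighborhood of $Z_0$.
\end{proof}

The second is Harris' theorem, in the form proved in \cite{HM}.

\begin{theorem}\label{thm:harris}
Let $P$ be a Markov kernel on $X$, and let $V:X\to[1,\infty)$ satisfy $PV\le\vartheta V+C$ with $\vartheta<1$. Suppose that for every $R$ there is a nonzero measure $\nu$ with $P(u,\cdot)\ge\nu$ whenever $V(u)\le R$. Then $P$ has a unique stationary probability measure $\mu$. Moreover $\int V\dee\mu<\infty$, and there are $C',c>0$ such that
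\[
\Big|P^n\varphi(u)-\int\varphi\,\dee\mu\Big|\le C'V(u)e^{-cn}\|\varphi\|_\infty
\]
for all $n\ge0$, $u\in X$ and bounded measurable $\varphi$.
\end{theorem}

\begin{remark}
Lemma \ref{lem:power} also yields the abstract criterion \cite[Theorem 2.3]{BBPS25}, which we will not need. There, IID diffeomorphisms $f_i$ of a compact manifold preserve a closed submanifold $M_0$, and the $f_i^{\pm1}$ are uniformly bounded in $C^2$. The induced chain on the unit normal bundle $Z_0$ of $M_0$ has a unique stationary measure, and the transverse exponent $\lambda^\perp$ is positive.

Put $f^n=f_n\circ\dots\circ f_1$, and for $(y,v)\in Z_0$ let $w_n$ be the normal component of $D_yf^n v$. The stationary mean of $\E\log|w_1|$ is $\lambda^\perp$ \cite[Theorem III.1.2]{Kifer}. By unique ergodicity, $n^{-1}\E\log|w_n|\to\lambda^\perp$ uniformly on $Z_0$, so we can fix $n$ with $\E\log|w_n|>0$ on $Z_0$. For small $r>0$, the variable $D=\log r-\log\dist(f^n(\exp_y rv),M_0)$ is bounded, and it extends continuously to $r=0$ with value $-\log|w_n|$. The lemma gives $P^nV\le\vartheta V+C$ for $V=\dist(\cdot,M_0)^{-p}$. Since also $PV\le CV$, we get $\sup_kP^kV<\infty$ off $M_0$. A Krylov--Bogoliubov limit started off $M_0$ is then a stationary measure that integrates $V$, and so gives no mass to $M_0$.
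\end{remark}

\section{Preliminaries and outline for L96}\label{sec:outline}

\subsection{Setup and notation}

For $k\in\Z_K$ put $y^k=u^{3k}$, $a^k=u^{3k+1}$ and $b^k=u^{3k+2}$. Write $u=(y,w)$ with $y\in H_I\simeq\R^K$ and $w=(a,b)\in H_I^\perp$. Let $\sigma=\operatorname{diag}(\sigma_{3k})$, $|\sigma|^2=\sum_k\sigma_{3k}^2$ and $W=(W^{3k})_k$. Then \eqref{eq:L96} reads
\begin{equation}\label{eq:split}
\dee y=(Q(w)-\eps y)\,\dee t+\sqrt\eps\,\sigma\,\dee W,\qquad \dot w=A(y)w-\eps w,
\end{equation}
where $Q(w)^k=(a^k-a^{k-1})b^{k-1}$ and $\dot w=A(y)w$ stands for
\begin{equation}\label{eq:A}
\dot a^k=y^k(b^k-b^{k-1}),\qquad \dot b^k=(y^{k+1}-y^k)a^k .
\end{equation}
The equation for $w$ is exactly linear in $w$. The matrix $A(y)$ is linear in $y$, has trace zero, and annihilates $w_*$. Fix $\kappa$ with $\|A(y)\|\le\kappa|y|$.

\subsubsection*{The flow}
The nonlinearity $B(u)=(Q(w),A(y)w)$ is divergence free and satisfies $\brak{B(u),u}=0$. Replace $W$ by any continuous path $\omega$ with $\omega_0=0$, and put $\tilde u=u-\sqrt\eps\,\sigma\omega$. Then $\tilde u$ solves an ODE, and on bounded time intervals
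\[
\brak{\tilde u,B(u)}=-\sqrt\eps\,\brak{\sigma\omega,B(u)}=O(1+|\tilde u|^2).
\]
So solutions do not blow up in either direction of time. The solution map $\Theta^t_\omega$ is therefore a diffeomorphism of $H$ with Jacobian $e^{-\eps Nt}$, and both it and its inverse are jointly continuous in $(\omega,u)$. We write $P_t$ for the Markov semigroup.

\subsubsection*{The transverse cocycle}
Let $\Pi$ be the orthogonal projection onto $H_*^\perp$, and let $\Sp$ be the unit sphere of $H_*^\perp$. Write
\[
w=x+\beta w_*,\qquad x=\Pi u,\qquad \bar A(y)=\Pi A(y)|_{H_*^\perp},
\]
so that $|x|=\dist(u,H_*)$. Since $A(y)w_*=0$, we have $\Pi A(y)=\bar A(y)\Pi$, and $\bar A(y)$ has the same trace and the same nonzero eigenvalues as $A(y)$. For a continuous path $\eta$ in $H_I$, let $\Phi_{s,t}(\eta)$ be the solution operator of $\dot x=\bar A(\eta_t)x$ from time $s$ to time $t$. Along a solution of \eqref{eq:split},
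\begin{equation}\label{eq:x}
x_t=e^{-\eps t}\Phi_{0,t}(y_\cdot)x_0 .
\end{equation}
Hence both $H_*$ and $X:=H\setminus H_*$ are invariant. By Gr\"onwall's inequality,
\begin{equation}\label{eq:crude}
\big|\log|\Phi_{s,t}(\eta)v|\big|\le\kappa\int_s^t|\eta_r|\,\dee r,\qquad v\in\Sp .
\end{equation}
The solution started at $(y,w)\in H_*$ is $(Y_t,e^{-\eps t}w)$, where
\begin{equation}\label{eq:OU}
Y_t=e^{-\eps t}y+\sqrt\eps\int_0^te^{-\eps(t-s)}\sigma\,\dee W_s .
\end{equation}
This proves Theorem \ref{thm:main}(c).

\subsection{The four main steps}

\begin{proposition}[Hypoellipticity and irreducibility]\label{prop:hypo}
Let $\eps>0$.
\begin{itemize}
\item[(a)] The process on $X$ has a transition density $p_t(u,u')$ that is smooth on $(0,\infty)\times X\times X$. Every stationary measure on $X$ has a density that is smooth on $X$.
\item[(b)] Let $t>0$, $u\in X$, and let $O\subset X$ be open and nonempty. Then each of the events $\{\Theta^t_W(u)\in O\}$ and $\{(\Theta^t_W)^{-1}(u)\in O\}$ has positive probability.
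\end{itemize}
\end{proposition}

\begin{proposition}[Transverse growth]\label{prop:growth}
There is $\eps_C>0$ such that for each $0<\eps<\eps_C$ there are $T,\lambda,C>0$ with
\[
\E_y\log|\Phi_{0,t}(Y)v|\ge(\eps+\lambda)t-C(1+|y|)\qquad\text{for all }y\in H_I,\ v\in\Sp,\ t\in T\N .
\]
\end{proposition}

\begin{proposition}[Drift condition]\label{prop:drift}
For $0<\eps<\eps_C$ there are $p,\tau,C>0$ and $\vartheta<1$ such that $V(u)=|x|^{-p}e^{p|u|^2}$ satisfies $P_\tau V\le\vartheta V+C$ on $X$.
\end{proposition}

\begin{proposition}[Smoothness across $H_*\setminus H_I$]\label{prop:smooth}
Let $\mu$ be a stationary measure on $X$ with $\int e^{c|u|^2}\dee\mu<\infty$ for some $c>0$. Then its density, extended by zero to $H_*$, is smooth on $H\setminus H_I$.
\end{proposition}

\subsection{Uniqueness and geometric ergodicity}

\begin{proof}[Proof of Theorem \ref{thm:main}(a) and (b)]
Take $V$ and $\tau$ from Proposition \ref{prop:drift}. Since $\log|x|\le|u|^2/2$, we have $V\ge e^{p|u|^2/2}\ge1$. Also $V\ge|x|^{-p}$, so the sublevel sets of $V$ are compact subsets of $X$.

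By Proposition \ref{prop:hypo}(a), there are open balls $O,O'\subset X$ such that $p_{\tau/2}$ has a positive lower bound on $O\times O'$. The function $P_{\tau/2}(\cdot,O)$ is lower semicontinuous, and it is positive on $X$ by Proposition \ref{prop:hypo}(b). So it has a positive lower bound on each sublevel set of $V$. On such a set, $P_\tau(u,\cdot)$ therefore dominates a fixed positive multiple of Lebesgue measure on $O'$.

Theorem \ref{thm:harris} now gives a unique $P_\tau$-stationary probability measure $\mu$ on $X$. Each $\mu P_s$ is also $P_\tau$-stationary, so $\mu P_s=\mu$. Writing $t=n\tau+s$ with $0\le s<\tau$ and applying Theorem \ref{thm:harris} to $P_s\varphi$ proves (b).

The restrictions of any stationary measure to the invariant sets $H_*$ and $X$ are stationary. The first is a multiple of $\mu_I$ by (c), and the second is a multiple of $\mu$. So the stationary measures form the segment joining $\mu_I$ to $\mu$, and the ergodic ones are its two endpoints.

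Since $\int V\dee\mu<\infty$, Proposition \ref{prop:smooth} shows that $\mu$ has a density $\rho$ that is smooth on $H\setminus H_I$. For a Borel set $G\subset X$, stationarity and a change of variables give
\[
\mu(G)=\E\,\mu\big((\Theta^1_W)^{-1}G\big)=e^{\eps N}\int_G\E\,\rho\big((\Theta^1_W)^{-1}u\big)\,\dee u .
\]
The integrand is positive on $X$, by Proposition \ref{prop:hypo}(b) with $O=\{\rho>0\}$. As $H_*$ is Lebesgue null, $\mu$ is equivalent to Lebesgue measure.
\end{proof}

\section{Hypoellipticity and irreducibility}\label{sec:hypo}

Write $A(y)=\sum_ky^kM_k$, and let $\g$ be the matrix Lie algebra generated by the $M_k$.

\begin{lemma}\label{lem:lie}
For every $w\in H_I^\perp\setminus\R w_*$ we have $\g w=H_I^\perp$.
\end{lemma}

\begin{proof}
Fix $k$. Since $K\ge3$, the coordinates $a^{k-1},b^{k-1},a^k,b^k,a^{k+1},b^{k+1}$ are distinct. Label them $1,\dots,6$, and let $E_{ij}$ denote the elementary matrices. By \eqref{eq:A},
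\[
M_k=E_{21}-E_{32}+E_{34}-E_{43},\qquad M_{k+1}=E_{43}-E_{54}+E_{56}-E_{65}.
\]
Multiplying out,
\[
\Lambda:=[M_k,M_{k+1}]=E_{33}-E_{44}+E_{42}-E_{53},\qquad
[\Lambda,M_{k+1}]=-2E_{43}+(E_{52}-E_{54})-E_{63}.
\]
The three terms of the last sum are eigenvectors of $\ad_\Lambda$, with eigenvalues $-2$, $1$ and $-1$. Applying $\ad_\Lambda^2-1$ leaves $-6E_{43}$, so $E_{43}\in\g$.

Now put $\va_k=e_{3k+1}$, $\vb_k=e_{3k+2}$ and $d^k=b^k-b^{k-1}$. For a vector $\mathbf v$ and a linear form $\ell$, let $\mathbf v\otimes\ell$ be the map $w\mapsto\ell(w)\mathbf v$. We have shown that $\vb_k\otimes a^k\in\g$ for every $k$. Hence $\g$ also contains
\[
\va_k\otimes d^k=M_k+\vb_k\otimes a^k-\vb_{k-1}\otimes a^{k-1}
\qquad\text{and}\qquad
\va_{k+1}\otimes a^k=[\vb_k\otimes a^k,\ \va_{k+1}\otimes d^{k+1}].
\]
Successive brackets of the latter matrices give $\va_j\otimes a^k$ for all $j\ne k$. For $j\neq k$ we have
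\[
[\vb_j\otimes a^j,\ \va_j\otimes a^k]=\vb_j\otimes a^k,\qquad
[\va_j\otimes a^k,\ \va_k\otimes d^k]=\va_j\otimes d^k .
\]
Thus, for all $i,j,k,l$, the algebra $\g$ contains $\vb_i\otimes a^k$, $\va_j\otimes d^l$ and
\begin{equation}\label{eq:bracket}
[\va_j\otimes d^l,\ \vb_i\otimes a^k]=d^l(\vb_i)\,\va_j\otimes a^k-\delta_{jk}\,\vb_i\otimes d^l .
\end{equation}
If $w\notin\R w_*$, then some $a^k(w)$ or some $d^l(w)$ is nonzero. In the first case $\g w$ contains every $\vb_i$, and then every $\va_j$ by \eqref{eq:bracket} with $i=l$. In the second case it contains every $\va_j$, and then every $\vb_i$ by \eqref{eq:bracket} with $j=k$.
\end{proof}

\begin{corollary}\label{cor:control}
Let $t>0$, $y,y'\in H_I$ and $w,w'\in H_I^\perp\setminus\R w_*$. There is a smooth path $\eta:[0,t]\to H_I$ from $y$ to $y'$ such that $\dot w_s=A(\eta_s)w_s$ carries $w$ at time $0$ to $w'$ at time $t$.
\end{corollary}

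\begin{proof}
Chow's theorem \cite{Chow} states that if some smooth vector fields and their iterated brackets span every tangent space of a connected manifold, then any two points are joined by finitely many forward or backward integral curves of those fields. The set $H_I^\perp\setminus\R w_*$ is connected. By Lemma \ref{lem:lie}, any point of it is mapped to any other by a finite product of matrices $e^{sM_k}$ with $s\in\R$. Such a product is the solution operator for a path made of successive smooth bumps, each along one coordinate axis of $H_I$, and these fit in any time interval.

Let $\eta$ go from $y$ to $0$ in the first third of $[0,t]$ and from $0$ to $y'$ in the last third, vanishing near the middle third. These two stages fix $w_*$, so they preserve $H_I^\perp\setminus\R w_*$. Now insert the required bumps in the middle third.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:hypo}]
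(a) We use the following form of H\"ormander's theorem \cite{Hor,IK}. Suppose that a diffusion with smooth coefficients never leaves an open set. Suppose also that its noise fields and their brackets with the drift generate a Lie algebra that spans the tangent space at every point of the set. Then its transition densities are jointly smooth there for $t>0$, and its stationary measures there have smooth densities.

Let $F$ be the drift of \eqref{eq:split}. The noise fields are nonzero multiples of the $\partial_{y^k}$, and
\begin{equation}\label{eq:firstbracket}
[\partial_{y^k},F]=-\eps\,\partial_{y^k}+(M_kw)\cdot\nabla_w .
\end{equation}
The Lie algebra in question therefore contains $(Mw)\cdot\nabla_w$ for all $M\in\g$. By Lemma \ref{lem:lie} it spans $H$ at every point of $X$.

(b) Given $u=(y,w)$ and $u'=(y',w')$ in $X$, take $\eta$ from Corollary \ref{cor:control} with target $e^{\eps t}w'$. The solution of $\dot w_s=(A(\eta_s)-\eps)w_s$ then goes from $w$ to $w'$. Define $\omega$ by
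\[
\sqrt\eps\,\sigma\omega_s=\eta_s-y-\int_0^s\big(Q(w_r)-\eps\eta_r\big)\,\dee r .
\]
Then $\Theta^t_\omega(u)=u'$. As $u$ and $u'$ were arbitrary, both events in (b) are nonempty open sets of paths. Such sets have positive Wiener measure.
\end{proof}

\section{Positivity of the transverse growth rate}\label{sec:growth}

In this section $Y$ is the OU process \eqref{eq:OU} started at $y$, and $0<\eps<1$.

\subsection{A small ball estimate}

After one unit of time, a vector is unlikely to be nearly orthogonal to a given direction. This remains true when the direction depends on the entire future of $Y$.

\begin{lemma}\label{lem:smallball}
For each $y\in H_I$ there is $n\in\N$ such that
\[
\PP_y\big(|\brak{\xi,\Phi_{0,1}(Y)v}|<\eps^n\big)\to0\qquad\text{as }\eps\to0,
\]
uniformly over $v\in\Sp$ and over random $\xi\in\Sp$ that are measurable functions of $(Y_t)_{t\ge1}$.
\end{lemma}

\begin{proof}
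Fix $(v_0,\xi_0)\in\Sp\times\Sp$. By compactness and a union bound, it suffices to prove the claim for the intersection of the event with $\{(v,\xi)\in O\}$, where $O$ is some neighborhood of $(v_0,\xi_0)$ independent of $\eps$.

\emph{Step 1: an entire function.} By Corollary \ref{cor:control}, for either sign there is a smooth $h:[0,1]\to H_I$ with $h_0=h_1=0$ and $\Phi_{0,1}(y+h)v_0=\pm\xi_0$. Choose a sign for which $h\not\equiv0$, and extend $h$ by zero. For a continuous path $\eta$ and $v,\xi\in\Sp$, put
\[
f(z)=\xi^{\mathsf T}\,\Phi_{0,1}(\eta+zh)\,v,\qquad z\in\mathbb C,
\]
where $\bar A$ is extended complex linearly. This function is entire in $z$ and jointly continuous in $(z,\eta,v,\xi)$.

For $(\eta,v,\xi)=(y,v_0,\xi_0)$ we have $f(1)\neq0$. So this $f$ has no zero on some circle $|z|=r>0$, and it has a finite number $m$ of zeros inside, counted with multiplicity. By Rouch\'e's theorem, there are $c,\delta>0$ and a neighborhood $O$ of $(v_0,\xi_0)$ such that, whenever
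\begin{equation}\label{eq:near}
\sup_{0\le t\le1}|\eta_t-y|\le\delta\qquad\text{and}\qquad(v,\xi)\in O,
\end{equation}
we have $|f|\ge c$ on the circle and $f$ has exactly $m$ zeros $z_1,\dots,z_m$ inside. The minimum modulus principle for $f(z)/\prod_j(z-z_j)$ then gives
\begin{equation}\label{eq:cartan}
|f(z)|\ge c\prod_{j=1}^m\frac{|z-z_j|}{2r}\qquad\text{for }|z|\le r .
\end{equation}

\emph{Step 2: one Gaussian coordinate.} Put
\[
g=\sigma^{-1}(\dot h+\eps h),\qquad Z=\|g\|_{L^2}^{-2}\int_0^1\brak{g_s,\dee W_s},\qquad \eta=Y-\sqrt\eps\,Zh .
\]
The variable $Z$ is a centered Gaussian, and its variance has a finite positive limit as $\eps\to0$. The Gaussian process $W_t-Z\int_0^tg_s\,\dee s$ is uncorrelated with $Z$, hence independent of it. Substituting this process for $W$ in \eqref{eq:OU} gives $\eta$, so $\eta$ is independent of $Z$. Since $\eta=Y$ on $[1,\infty)$, the vector $\xi$ is a function of $\eta$. Thus $f$ is determined by $\eta$, and
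\[
\brak{\xi,\Phi_{0,1}(Y)v}=f(\sqrt\eps\,Z).
\]

With probability tending to one, $\sup_{[0,1]}|\eta-y|\le\delta$ and $\sqrt\eps\,|Z|\le r$. Condition on an $\eta$ for which \eqref{eq:near} holds. Since $Z$ has a uniformly bounded density, the probability that $\sqrt\eps\,Z$ lies within $\eps$ of some $z_j$ is at most $Cm\sqrt\eps$. Outside these exceptional events, \eqref{eq:cartan} gives $|f(\sqrt\eps\,Z)|\ge c(\eps/2r)^m\ge\eps^{m+1}$ for small $\eps$.
\end{proof}

\subsection{Growth for nearly frozen coefficients}

Let $\alpha(y)$ be the largest real part of an eigenvalue of $\bar A(y)$. This function is continuous, and $0\le\alpha(y)\le\kappa|y|$, the lower bound because $\bar A(y)$ has trace zero. If $(y^{-1},y^0,y^1)=(0,1,2)$, then by \eqref{eq:A} the linear form $\ell=a^0-a^{-1}+b^0-b^{-1}$ satisfies $\ell\circ A(y)=\ell$. (The superscripts are indices in $\Z_K$.) So $\alpha(y)\ge1$ at such a point, and
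\begin{equation}\label{eq:alpha}
\int\alpha\,\dee\mu_I>0 .
\end{equation}

\begin{lemma}\label{lem:frozen}
Let $y\in H_I$ and $\theta<\alpha(y)$. There are $c,\delta>0$ such that $\|\Phi_{s,t}(\eta)\|\ge ce^{\theta(t-s)}$ whenever $|\eta-y|\le\delta$ on $[s,t]$.
\end{lemma}

\begin{proof}
After increasing $\theta$ slightly, we may assume that no two eigenvalues of $L=\bar A(y)-\theta$, equal or not, have sum zero. Then $L^{\mathsf T}S+SL=\mathrm{Id}$ has a real symmetric solution $S$. Let $\zeta$ be a complex unit eigenvector of $\bar A(y)$ whose eigenvalue has real part $\alpha(y)$. Then $2(\alpha(y)-\theta)\,\zeta^*S\zeta=1$, so $\zeta^*S\zeta>0$.

Choose $\delta$ so that $(\bar A(y')-\theta)^{\mathsf T}S+S(\bar A(y')-\theta)\ge0$ for $|y'-y|\le\delta$. With $\zeta_t=\Phi_{s,t}(\eta)\zeta$, the quantity $q_t=\zeta_t^*S\zeta_t$ satisfies $\dot q\ge2\theta q$. Hence $\|S\|\,\|\Phi_{s,t}(\eta)\|^2\ge q_t\ge e^{2\theta(t-s)}\zeta^*S\zeta$.
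\end{proof}

\subsection{Averaging over the forced modes}

\begin{proof}[Proof of Proposition \ref{prop:growth}]
Put $T=\eps^{-1/2}$ and
\[
G=T^{-1}\log|\Phi_{0,T}(Y)v|,\qquad m_\eps(y)=\min_{v\in\Sp}\E_yG .
\]
By \eqref{eq:crude} and \eqref{eq:OU},
\begin{equation}\label{eq:L2}
(\E_yG^2)^{1/2}\le\kappa(|y|+|\sigma|).
\end{equation}
Since $G$ is pathwise continuous in $(y,v)$, it follows that $m_\eps$ is continuous, and $|m_\eps(y)|\le\kappa(|y|+|\sigma|)$.

\emph{Step 1: one window.} Fix $y$ and $\theta<\alpha(y)$. Write $\Phi_{1,T}(Y)$ as a matrix in an orthonormal basis of $H_*^\perp$, and let $\xi$ be its first row of maximal length, normalized. Then
\[
|\Phi_{0,T}(Y)v|\ge(2K)^{-1/2}\,\|\Phi_{1,T}(Y)\|\,|\brak{\xi,\Phi_{0,1}(Y)v}| .
\]
As $\eps\to0$ we have $\eps T\to0$, so $\sup_{t\le T}|Y_t-y|\to0$ in probability. By Lemmas \ref{lem:smallball} and \ref{lem:frozen}, the right side is at least $c'e^{\theta T}\eps^n$ with probability tending to one, uniformly in $v$. On this event $G\ge\theta-o(1)$, because $\log(1/\eps)=o(T)$. The complementary event contributes $o(1)$ to $\E_yG$, by \eqref{eq:L2}. Letting $\theta\uparrow\alpha(y)$, we get $\liminf_{\eps\to0}m_\eps(y)\ge\alpha(y)$. Fatou's lemma and \eqref{eq:alpha} give
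\[
\liminf_{\eps\to0}\int m_\eps\,\dee\mu_I\ge\int\alpha\,\dee\mu_I>0 .
\]
Choose $\eps_C\le1$ such that $\int m_\eps\,\dee\mu_I>\eps$ for all $\eps<\eps_C$, and fix such an $\eps$.

\emph{Step 2: many windows.} For $L\ge\kappa$ the functions $\inf_{y'}\big(m_\eps(y')+L|y-y'|\big)$ are finite and $L$-Lipschitz, and they increase to $m_\eps$ as $L\to\infty$. So there is a Lipschitz function $\tilde m\le m_\eps$ with $\lambda:=\int\tilde m\,\dee\mu_I-\eps>0$. Comparing $Y$ with a stationary OU process driven by the same noise gives
\[
\E_y\tilde m(Y_t)\ge\eps+\lambda-Le^{-\eps t}(|y|+|\sigma|).
\]
By the Markov property, the conditional mean of the increment of $\log|\Phi_{0,t}(Y)v|$ over $[jT,(j+1)T]$, given the past, is at least $Tm_\eps(Y_{jT})\ge T\tilde m(Y_{jT})$. Summing over $j<t/T$ yields
\[
\E_y\log|\Phi_{0,t}(Y)v|\ge(\eps+\lambda)t-\frac{LT(|y|+|\sigma|)}{1-e^{-\eps T}} .\qedhere
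\]
\end{proof}

\section{Construction of the Lyapunov function}\label{sec:drift}

From now on $\eps$ is fixed, and constants may depend on it.

\begin{proof}[Proof of Proposition \ref{prop:drift}]
For $u\in H$, let $u_t=(y_t,w_t)$ solve \eqref{eq:split} from $u$. For $v\in\Sp$ put
\[
D(u,v)=|u_\tau|^2-|u|^2+\eps\tau-\log|\Phi_{0,\tau}(y_\cdot)v| .
\]
This is pathwise continuous on all of $H\times\Sp$. By \eqref{eq:x}, for any $p>0$,
\begin{equation}\label{eq:ratio}
P_\tau V(u)=V(u)\,\E e^{pD(u,x/|x|)},\qquad u\in X .
\end{equation}

\emph{Step 1: the mean on $H_*$.} If $u\in H_*$, then $y_t=Y_t$ and $\E|u_\tau|^2\le e^{-2\eps\tau}|u|^2+|\sigma|^2$. For large $\tau\in T\N$, Proposition \ref{prop:growth} gives
\[
\E D(u,v)\le-\tfrac12|u|^2+|\sigma|^2+C(1+|u|)-\lambda\tau,
\]
with $C$ independent of $\tau$. Fix $\tau$ so large that this is negative on all of $H_*\times\Sp$.

\emph{Step 2: an exponential moment.} Let $u\in H$ and $c_t=e^{\eps(t-\tau)}$, so that $0<c_0\le c_t\le1$ on $[0,\tau]$. Since $\brak{B(u),u}=0$, It\^o's formula gives
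\[
\dee\big(c_t|u_t|^2\big)=\eps c_t\big(|\sigma|^2-|u_t|^2\big)\dee t+\dee\mathcal M_t,
\qquad \dee\brak{\mathcal M}_t\le4\eps|\sigma|^2c_t|u_t|^2\,\dee t,
\]
where $\mathcal M$ is a continuous local martingale started at $0$. Put $p_0=1/(4|\sigma|^2)$. By \eqref{eq:crude} and the inequality $\kappa|u_t|\le\frac\eps2c_t|u_t|^2+\kappa^2/(2\eps c_0)$,
\[
D(u,v)\le C-(1-c_0)|u|^2+\mathcal M_\tau-\frac{p_0}2\brak{\mathcal M}_\tau .
\]
The process $\exp(p_0\mathcal M-\frac12p_0^2\brak{\mathcal M})$ is a supermartingale, so
\begin{equation}\label{eq:expmoment}
\E e^{p_0D(u,v)}\le Ce^{-p_0(1-c_0)|u|^2}\qquad\text{on }H\times\Sp .
\end{equation}

\emph{Step 3: conclusion.} Choose $R$ so that the right side of \eqref{eq:expmoment} is at most $1/2$ for $|u|\ge R$. Apply Lemma \ref{lem:power} with $Z=H\times\Sp$ and $Z_0=\{u\in H_*:|u|\le R\}\times\Sp$. We obtain $p<p_0$, $\vartheta<1$ and $\delta>0$ such that $\E e^{pD}\le\vartheta$ when $|u|\le R$ and $|x|\le\delta$. For $|u|\ge R$, Jensen's inequality gives $\E e^{pD}\le2^{-p/p_0}$, and we may assume $\vartheta\ge2^{-p/p_0}$. By \eqref{eq:ratio}, $P_\tau V\le\vartheta V$ outside $\{|u|\le R,\ |x|\ge\delta\}$. On that set $P_\tau V$ is bounded, by \eqref{eq:ratio} and \eqref{eq:expmoment}.
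\end{proof}

\section{Smoothness of the stationary density}\label{sec:smooth}

Let $\mu$ and $c$ be as in Proposition \ref{prop:smooth}. A trajectory needs a long time to come close to $H_*$, and during that time $\beta$ decays. As a result, $\mu$ has very little mass near $H_*\setminus H_I$.

\begin{lemma}\label{lem:flat}
For all $\delta>0$ and $n\in\N$, we have $\mu\{|x|\le r,\ |\beta|\ge\delta\}=O(r^n)$ as $r\to0$.
\end{lemma}

\begin{proof}
Start the process from $\mu$. Put $L=\log(1/r)$, $t=L^{1/4}$ and $J=\kappa\int_0^t|y_s|\,\dee s$. Suppose that $|x_t|\le r$. By \eqref{eq:x} and \eqref{eq:crude}, $|x_s|\le re^{J+\eps t}$ for all $s\le t$. Since $\dot\beta=\brak{w_*,A(y)x}-\eps\beta$, we get
\[
|\beta_t|\le e^{-\eps t}|\beta_0|+Jre^{J+\eps t}.
\]
If $|\beta_0|\le L$ and $J\le L/2$, the right side is less than $\delta$ once $r$ is small. By Jensen's inequality and stationarity, $\E\exp\big(cJ^2/(\kappa t)^2\big)\le\int e^{c|u|^2}\dee\mu$. Hence, for small $r$,
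\[
\mu\{|x|\le r,\ |\beta|\ge\delta\}\le\PP(|\beta_0|>L)+\PP(J>L/2)\le Ce^{-cL^2}+Ce^{-cL^{3/2}/(4\kappa^2)} .
\]
This is $O(e^{-nL})$ for every $n$.
\end{proof}

To pass from mass to derivatives, we use H\"ormander's estimate with parameters \cite[Theorem B.1]{CHT}. Consider operators $\mathcal L=\sum_{i\ge1}F_i^2+F_0+q$, where the smooth vector fields $F_i$ and the smooth function $q$ depend continuously, in the $C^\infty$ topology, on a parameter in a compact set. Suppose that, for every parameter, $F_0,F_1,\dots$ and their brackets up to a fixed length span the tangent space at each point of an open set $\Omega$. Then there is $s_0>0$ such that, for $s\in\R$ and $\chi,\chi'\in C_c^\infty(\Omega)$ with $\chi'=1$ near the support of $\chi$,
\[
\|\chi f\|_{H^{s+s_0}}\le C\big(\|\chi'\mathcal Lf\|_{H^s}+\|\chi'f\|_{H^s}\big)
\]
for all smooth $f$, with $C$ independent of the parameter. Iterate this from an $s$ so negative that $L^1\subset H^s$, and use Sobolev embedding. For every $m$ and every compact $\Omega'\subset\Omega$, we obtain
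\begin{equation}\label{eq:interior}
\|f\|_{C^m(\Omega')}\le C\|f\|_{L^1(\Omega)}\qquad\text{for smooth solutions of }\mathcal Lf=0\text{ in }\Omega,
\end{equation}
again uniformly in the parameter.

\begin{proof}[Proof of Proposition \ref{prop:smooth}]
By Proposition \ref{prop:hypo}(a), the density $\rho$ of $\mu$ is smooth on $X$. It solves
\[
\frac\eps2\sum_k\sigma_{3k}^2\partial_{y^k}^2\rho-F\rho+\eps N\rho=0,
\]
where the drift $F$ of \eqref{eq:split} acts as a derivation. Fix $R>1$. For $0<r\le1$ and $1/R\le|\beta|\le R$, define
\[
f(t,y,z)=\rho\big(y,\ \beta e^{-\eps t}w_*+rz\big)
\]
on the set $\Omega=\{|t|<1,\ |y|<2R,\ |z|<2,\ \Pi z\ne0\}\subset\R\times H_I\times H_I^\perp$. Because $A(y)w_*=0$, the function $f$ solves the same equation with $F$ replaced by
\[
F_{r,\beta}=\partial_t+\big(Q(\beta e^{-\eps t}w_*+rz)-\eps y\big)\cdot\nabla_y+\big(A(y)z-\eps z\big)\cdot\nabla_z .
\]
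This field is smooth in $(r,\beta)$ up to and including $r=0$. As in \eqref{eq:firstbracket}, we have $[\partial_{y^k},F_{r,\beta}]=-\eps\partial_{y^k}+(M_kz)\cdot\nabla_z$, which does not depend on $(r,\beta)$. By Lemma \ref{lem:lie}, the $\partial_{y^k}$ and a fixed finite list of brackets span the $y$ and $z$ directions throughout $\Omega$. The field $F_{r,\beta}$ supplies the $t$ direction. So \eqref{eq:interior} applies, uniformly in $(r,\beta)$, with $\Omega'=\{t=0,\ |y|\le R,\ z\in\Sp\}$.

By a change of variables and Lemma \ref{lem:flat},
\[
\|f\|_{L^1(\Omega)}\le2r^{-2K}\mu\big\{u:\ |\Pi u|\le2r,\ |\brak{u,w_*}|\ge e^{-\eps}/R-2r\big\}=O(r^n)
\]
for every $n$. A derivative of $\rho$ of order $m$ at $(y,\beta w_*+rv)$, with $|y|\le R$ and $v\in\Sp$, is at most $r^{-m}\|f\|_{C^m(\Omega')}$ in modulus. Since $R$ was arbitrary, $\rho$ and all its derivatives are $O(|x|^2)$ near each point of $H_*\setminus H_I$. Extended by zero, each of them is therefore differentiable at those points, with derivative zero. By induction, the extension of $\rho$ is smooth on $H\setminus H_I$.
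\end{proof}

\end{document}
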